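\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Rotation sets of billiards: a short proof]{A short proof of the
theorem on rotation sets of billiards with one obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Misiurewicz and Sim\'anyi described the rotation sets of
billiards with one small convex obstacle on the $m$-dimensional torus
and in the square. We give a short, self-contained proof of their
theorem. A single construction yields both the convexity of the
admissible rotation set and the trajectories with prescribed rotation
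vectors. The full rotation set in the square is found by counting
reflections from opposite sides.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

An invariant measure describes the long-run behavior of a typical
billiard trajectory, but says little about the exceptional ones, such
as periodic orbits. Rotation theory takes every trajectory into
account. One assigns a \emph{displacement} to each piece of a
trajectory and divides it by the length of the piece. The limits of
these ratios, as the length grows, form the \emph{rotation set}. For
subshifts of finite type the analogous set is well understood \cite{Z}.

Blokh, Misiurewicz and Sim\'anyi \cite{BMS} applied this point of view
to two billiard flows with one small convex obstacle. On the
$m$-dimensional torus, the displacement is the change of position in
$\R^m$. In the square, it is the number of turns around the obstacle.
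Besides the full rotation set $R$, they considered its subset $AR$, the
\emph{admissible rotation set}, which comes from the trajectories
satisfying a local no-eclipse condition. The definitions are recalled
in Sections~\ref{sec_prelim} and~\ref{sec_square}.

Their main theorem says the following. In both systems $AR$ is convex,
and the periodic orbits of admissible type give a dense subset of it.
Each interior point $u$ of $AR$ is the rotation vector of all
trajectories in some compact invariant set of admissible trajectories,
and hence of an ergodic measure. The set $R$ is connected, and in the
square it is the interval $[-\sqrt2/4,\sqrt2/4]$. We prove all of this
under the same assumptions. The statements about $AR$ are in
Section~\ref{sec_rotset} for the torus and in Theorem~\ref{square} for
the square; those about $R$ are Theorems~\ref{conn} and~\ref{whole}.

The proof in \cite{BMS} codes admissible trajectories by a graph and
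compares their lengths by means of a uniqueness theorem from \cite{St}.
It establishes convexity by estimating long concatenations of two
pieces, and then realizes interior vectors by a second construction,
modeled on \cite{MZ} and \cite{Z}. Alsheekhhussain \cite{A} extended
convexity and density to several obstacles by the same method. Related
results on homotopical rotation sets are in \cite{GS}, \cite{MS}
and \cite{S}.

We make three simplifications. First, we allow the vertices of a
polygon to move in the solid obstacles. The law of reflection then
becomes one inequality, \eqref{refl}, which gives the existence of
periodic orbits, compactness, and the comparison of lengths. No
uniqueness theorem is needed, and freely concatenable blocks take the
place of the graph. Second, we realize every interior point of the
\emph{convex hull} of $AR$ directly, so convexity needs no construction
of its own. Third, we bound the rotation in the square by noting that
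each turn around the obstacle costs two units of horizontal motion and
two units of vertical motion. This replaces the analysis in the
universal covering of the table.

Several ingredients are not new. Length minimization, connections by
unit steps, the closing of a piece into a periodic orbit, and the proof
that $R$ is connected are taken from \cite{BMS}. That a path reflecting
from convex bodies is a shortest one is well known; see \cite{BFK} and
\cite{DELM}. Choosing each block so as to correct the accumulated error
is the method of \cite{MZ}. The scalar product rule by which we choose
it is that of Blackwell \cite{Bl} and of the perceptron boundedness
theorem \cite{BL}. Horizontal and vertical motion are counted
separately, for another billiard, in \cite[Theorem~2.1]{S}.

The torus is treated in Sections~\ref{sec_prelim} and~\ref{sec_rotset},
the changes needed for the square in Section~\ref{sec_square}, and the
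full rotation set in Section~\ref{sec_full}. Section~\ref{sec_size} and
Theorem~\ref{sqsize} are not needed for the main theorem. They give
short proofs of the further result of \cite{BMS} that $AR$ approaches
$R$ as the obstacle shrinks, on the torus with an explicit rate
independent of $m$. We do not revisit the other estimates of
\cite{BMS}, or the conjecture made there about $R$.

\section{Preliminaries - torus}\label{sec_prelim}

Let $m\ge2$. The obstacle $O$ in $\R^m/\Z^m$ is a compact convex body
with smooth boundary. Throughout the paper it is \emph{small}, that is,
contained in a closed ball of radius $r<\sqrt2/4$. We put the center of
this ball at the origin. The lifted obstacles are $O_k=O+k$,
$k\in\Z^m$, and each $O_k$ lies within distance $r$ of $k$.

The particle has unit speed. The phase space $X$, in which incoming and
outgoing velocities at the boundary are identified, is compact and
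connected. We use the standard fact that the flow on $X$ is continuous
(reflections from the obstacle are at least $1-2r$ apart in time, and a
nearly tangent reflection changes the velocity only slightly).

The obstacle $O_k$ is \emph{between} $O_j$ and $O_l$ if $k\ne j,l$ and
$O_k$ meets $\conv(O_j\cup O_l)$. A finite or infinite sequence $(k_i)$
in $\Z^m$ is \emph{admissible} if, wherever the terms are defined,
\begin{itemize}
\item[(A1)] $k_i\ne k_{i+1}$, and no obstacle is between $O_{k_i}$ and
$O_{k_{i+1}}$;
\item[(A2)] $O_{k_i}$ is not between $O_{k_{i-1}}$ and $O_{k_{i+1}}$.
\end{itemize}
The differences $k_{i+1}-k_i$ are its \emph{steps}. The vectors
$\pm e_1,\dots,\pm e_m$ are called \emph{unit steps}.

A lifted trajectory piece has \emph{type} $(k_0,\dots,k_n)$ if it
starts on $\partial O_{k_0}$, reflects from
$O_{k_1},\dots,O_{k_{n-1}}$ in this order, and ends on
$\partial O_{k_n}$. The type of a full (two-sided) trajectory is
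defined likewise. Translated sequences describe the same trajectories
on the torus, so we do not distinguish between them.

For any piece $T$, let $|T|$ be its length and $d(T)$ its displacement,
that is, its last point minus its first point. The set $R$ consists of
all limits of $d(T_n)/|T_n|$ with $|T_n|\to\infty$. The set $AR$
consists of such limits over pieces of admissible type. Both sets are
compact. The \emph{rotation vector} of a trajectory is the limit of
$d(T)/|T|$ over its initial pieces, if this limit exists.

\begin{lemma}\label{angle}
Let $k\ne j,l$, and let $\theta$ be the angle between $k-j$ and $l-k$.
If $\sin(\theta/2)>2r$, in particular if $\langle k-j,l-k\rangle\le0$,
then $O_k$ is not between $O_j$ and $O_l$. Consequently, unit steps
satisfy {\rm(A1)}, and two consecutive steps with nonpositive scalar
product satisfy {\rm(A2)}.
\end{lemma}

\begin{proof}
The vectors $j-k$ and $l-k$ have norms at least $1$ and form the angle
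$\pi-\theta$. Their components along the bisector of this angle are at
least $\sin(\theta/2)$, so the distance from $k$ to the segment $[j,l]$
is at least $\sin(\theta/2)>2r$. Since $\conv(O_j\cup O_l)$ lies within
distance $r$ of this segment, it misses $O_k$. A nonpositive scalar
product gives $\sin(\theta/2)\ge\sqrt2/2>2r$. Finally, if $f=l-j$ is a
unit step, then $\langle a,f-a\rangle\le0$ for every integer vector
$a$, in particular for $a=k-j$.
\end{proof}

Given points $x_i\in O_{k_i}$, let $v_i$ be the unit vector pointing
from $x_i$ to $x_{i+1}$. At a reflection the velocity jumps by an outer
normal vector of a convex body. Hence every reflection point $x_i$ of a
trajectory satisfies
\begin{equation}\label{refl}
\langle v_i-v_{i-1},\,y-x_i\rangle\le0\quad\text{for all }y\in O_{k_i}.
\end{equation}
For admissible sequences the converse also holds.

\begin{lemma}\label{exist}
Let $(k_i)_{i\in\Z}$ be admissible.
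\begin{itemize}
\item[(a)] Points $x_i\in O_{k_i}$ that satisfy \eqref{refl} for all
$i$ are the consecutive reflection points of a full trajectory.
\item[(b)] If $q\ge2$ and $k_{i+q}=k_i+p$ for all $i$, then there is a
periodic orbit of type $(k_i)$ with $x_{i+q}=x_i+p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The vector $\nu=v_i-v_{i-1}$ is nonzero, since otherwise
$x_i\in[x_{i-1},x_{i+1}]$, contrary to (A2). By \eqref{refl}, $x_i$ is
a boundary point of $O_{k_i}$ with outer normal $\nu$. We have
$\langle v_i,\nu\rangle=-\langle v_{i-1},\nu\rangle=\|\nu\|^2/2>0$.
This gives the law of reflection, and shows that the two segments at
$x_i$ meet $O_{k_i}$ only at $x_i$. By (A1), no segment meets a third
obstacle.

(b) Minimize $\sum_{i=1}^q\|x_i-x_{i-1}\|$ over the compact set of
sequences with $x_i\in O_{k_i}$ and $x_{i+q}=x_i+p$. The gradient of
this sum with respect to $x_i$ is $v_{i-1}-v_i$. Since $O_{k_i}$ is
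convex, a minimizer satisfies \eqref{refl}, and (a) applies.
\end{proof}

\begin{lemma}\label{const}
If $T$ and $T'$ have the same admissible type, then their lengths, and
also their displacements, differ by at most $c=2$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_n$ and $y_0,\dots,y_n$ be the vertices of $T$ and
$T'$. Let $v_i$ be the velocities of $T$, and put $w_i=y_i-x_i$, so
that $\|w_i\|\le2r<1$. Since
$\|y_{i+1}-y_i\|\ge\langle v_i,y_{i+1}-y_i\rangle$, summation by parts
and \eqref{refl} give
\begin{align*}
|T'|-|T|&\ge\sum_{i=0}^{n-1}\langle v_i,w_{i+1}-w_i\rangle\\
&=\langle v_{n-1},w_n\rangle-\langle v_0,w_0\rangle
-\sum_{i=1}^{n-1}\langle v_i-v_{i-1},w_i\rangle\ge-2.
\end{align*}
The same holds with $T$ and $T'$ interchanged. The displacements differ
by $w_n-w_0$.
\end{proof}

A \emph{block} is a finite admissible sequence whose first step is
$\pm e_1$ and whose last step is $\pm e_2$. For blocks $A$ and $B$, let
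$AB$ be the sequence that makes the steps of $A$ and then those of $B$.
By Lemma~\ref{angle}, it is again a block. By Lemma~\ref{exist}(b),
there is a periodic orbit of type $\dots BBB\dots$. For each block $B$
we fix a piece $P_B$ of type $B$ that is one period of such an orbit.

\begin{lemma}\label{close}
There is an absolute constant $C$ such that for every piece $T$ of
admissible type some block $B$ satisfies $\big||P_B|-|T|\big|\le C$ and
$\|d(P_B)-d(T)\|\le C$.
\end{lemma}

\begin{proof}
Add to the type of $T$ a first step $\pm e_1$ and a last step
$\pm e_2$. Choose the signs so that each new step has nonpositive
scalar product with its neighbor. By Lemma~\ref{angle} we get a block
$B$. The piece $P_B$ consists of two segments shorter than $2$ and a
piece of the same type as $T$. Now use Lemma~\ref{const}.
\end{proof}

\begin{lemma}\label{compact}
Let $F\subset\Z^m$ be finite. Let $X_F$ be the set of phase points
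whose full trajectory has a lifting of admissible type with all steps
in $F$. Then $X_F$ is invariant and compact.
\end{lemma}

\begin{proof}
Invariance is clear. Given a sequence in $X_F$, lift and index each
trajectory so that $k_0\in\{0,1\}^m$ and the initial position is in
$[x_0,x_1]$. Each $k_i$ then takes finitely many values. Along a
subsequence, each $k_i$ is eventually constant, each $x_i$ converges,
and the initial position converges. Conditions (A1), (A2) and
\eqref{refl} pass to the limit. By Lemma~\ref{exist}(a), the limit is a
trajectory from $X_F$.
\end{proof}

\section{Admissible rotation set - torus}\label{sec_rotset}

A periodic orbit of admissible type has its rotation vector in $AR$, as
one sees by taking many periods. Conversely, let $w\in AR$. Applying
Lemma~\ref{close} to the pieces that define $w$, we get blocks $B_n$
with
\begin{equation}\label{approx}
|P_{B_n}|\to\infty\quad\text{and}\quad d(P_{B_n})/|P_{B_n}|\to w.
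\end{equation}
This proves the first part of the main theorem.

\begin{theorem}\label{dense}
The set $AR$ is the closure of the set of rotation vectors of periodic
orbits of admissible type.
\end{theorem}

The next theorem contains our only construction. Its hypothesis
involves $\conv AR$, which we do not yet know to be equal to $AR$.

\begin{theorem}\label{realize}
Let $u$ be an interior point of $\conv AR$. Then there are a nonempty
compact invariant set $Y\subset X$ and a constant $M$ such that all
trajectories in $Y$ have admissible type, and all their pieces $T$
satisfy
\begin{equation}\label{bounded}
\big\|d(T)-|T|u\big\|\le M.
\end{equation}
In particular, all these trajectories have rotation vector $u$, and
$u\in AR$.
\end{theorem}

\begin{proof}
Put $\Delta(T)=d(T)-|T|u$, and $\Delta(B)=\Delta(P_B)$ for a block $B$.
The function $\Delta$ is additive when a piece is cut in two. By
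Lemma~\ref{const}, its values on pieces of the same admissible type
differ by at most $K=c(1+\|u\|)$. Since $P_{AB}$ can be cut into pieces
of types $A$ and $B$, we have
\begin{equation}\label{quasi}
\|\Delta(AB)-\Delta(A)-\Delta(B)\|\le2K.
\end{equation}

Let $\xi$ be a unit vector. By the hypothesis on $u$, some $w\in AR$
satisfies $\langle w-u,\xi\rangle<0$. For the blocks in \eqref{approx}
we get $\langle\Delta(B_n),\xi\rangle\to-\infty$. Thus there is a block
$B$ with
\begin{equation}\label{push}
\langle\Delta(B),\xi\rangle<-2K-1.
\end{equation}
This condition is open in $\xi$ and the unit sphere is compact, so the
blocks $B$ can be taken from a finite family $\mathcal B$. Put
$H=2K+\max_{B\in\mathcal B}\|\Delta(B)\|$.

Take any $W_1\in\mathcal B$. Given $W_n$, put $a_n=\Delta(W_n)$ and
$W_{n+1}=W_nB$, where $B\in\mathcal B$ satisfies \eqref{push} for
$\xi=a_n/\|a_n\|$ (any $B\in\mathcal B$ will do if $a_n=0$). By
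\eqref{quasi}, the increment $h=a_{n+1}-a_n$ satisfies $\|h\|\le H$ and
$\langle h,a_n\rangle\le-\|a_n\|$. Hence
$$\|a_{n+1}\|^2\le\|a_n\|^2-2\|a_n\|+H^2.$$
So the norm does not increase when it is at least $H^2$, and it never
increases by more than $H$. Therefore $\|a_n\|\le H^2+H$ for all $n$.

Cut $P_{W_n}$ at the junctions of its $n$ blocks. The part up to the
$j$-th cut has type $W_j$, so on this part $\|\Delta\|\le H^2+H+K$. The
parts between consecutive cuts have lengths at most
$c+\max_{B\in\mathcal B}|P_B|$. Thus $\Delta$ is bounded on all initial
parts of $P_{W_n}$, uniformly in $n$. Taking differences, we get
\eqref{bounded} for all parts $T$ of $P_{W_n}$, with $M$ independent
of $n$.

Let $F$ be the set of steps occurring in $\mathcal B$. The phase points
at the middles of the pieces $P_{W_n}$ lie in $X_F$, so by
Lemma~\ref{compact} they have a limit point in $X_F$. Let
$Y\subset X_F$ be the closure of its full trajectory. We have
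$|P_{W_n}|\to\infty$, and the displacement over a fixed time interval
depends continuously on the phase point. Hence \eqref{bounded} holds
along this trajectory, and then along all trajectories in $Y$.
\end{proof}

\begin{theorem}\label{convex}
The set $AR$ is convex.
\end{theorem}

\begin{proof}
First we check that $\conv AR$ has nonempty interior. For $\xi\ne0$,
choose orthogonal unit steps $f,g$ with $\langle f+g,\xi\rangle>0$. By
Lemmas~\ref{angle} and~\ref{exist}(b), the steps $f,g,f,g,\dots$ give a
periodic orbit of admissible type, whose rotation vector is a positive
multiple of $f+g$. So $0$ is an interior point of $\conv AR$.

A convex set with nonempty interior lies in the closure of its
interior. The interior of $\conv AR$ lies in $AR$ by
Theorem~\ref{realize}, and $AR$ is closed. Thus $\conv AR=AR$.
\end{proof}

\begin{corollary}\label{ergodic}
Let $u$ be an interior point of $AR$. The set $Y$ in
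Theorem~\ref{realize} can be taken minimal. It carries an ergodic
invariant probability measure, and the mean velocity with respect to
this measure is $u$.
\end{corollary}

\begin{proof}
Every nonempty compact invariant set contains a minimal one, which
carries an ergodic measure. The velocity has time average $u$ on every
trajectory in $Y$, so by the Birkhoff Ergodic Theorem its integral
is $u$.
\end{proof}

\section{Size of the admissible rotation set}\label{sec_size}

The set $R$ lies in the closed unit ball. By
\cite[Corollary~4.14]{BMS}, $AR$ fills this ball as $r\to0$, uniformly
in $m$. We prove a quantitative form of this. Put
$\alpha=2\arcsin2r$, so that $\cos\alpha=1-8r^2$. The first lemma is a
variant of \cite[Proposition~4.5]{BMS}, and it also rests on splitting
a blocked step in two.

\begin{lemma}\label{sky}
For every unit vector $\xi$, some step $k$ satisfying {\rm(A1)} makes
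an angle at most $\alpha$ with $\xi$.
\end{lemma}

\begin{proof}
Put $\delta(k)=\|k\|-\langle k,\xi\rangle$. By Dirichlet's
approximation theorem, there are nonzero integer vectors arbitrarily
close to the ray spanned by $\xi$. Let $k$ be a shortest nonzero
integer vector with $\delta(k)\le8r^2$. Since $\|k\|\ge1$, its angle
with $\xi$ is at most $\alpha$.

Suppose that $O_l$ is between $O_0$ and $O_k$. By Lemma~\ref{angle},
$\langle l,k-l\rangle>0$. Hence $l$ and $k-l$ are shorter than $k$, and
the orthogonal projection of $l$ to the line $\R k$ lies in $[0,k]$.
Let $b$ be the norm of this projection, and $h\le2r$ its distance from
$l$. Then $\|l\|-b=h^2/(\|l\|+b)\le4r^2$. Adding the same estimate for
$k-l$, we get $\|l\|+\|k-l\|\le\|k\|+8r^2$. So
$\delta(l)+\delta(k-l)\le16r^2$, which contradicts the choice of $k$.
\end{proof}

\begin{theorem}\label{size}
If $72r^2<1$, then $AR$ contains the closed ball of radius $1-72r^2$
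about the origin.
\end{theorem}

\begin{proof}
Here $3\alpha<\pi/2$. Fix a unit vector $\xi$ and a plane containing
it. Apply Lemma~\ref{sky} to the two directions in this plane at angle
$2\alpha$ from $\xi$. We get steps $k$ and $l$ that are within
$3\alpha$ of $\xi$ and at least $2\alpha$ apart. By Lemma~\ref{angle},
the sequence $(k_i)$ with steps $k,l,k,l,\dots$ is admissible.

The minimizer in Lemma~\ref{exist}(b) has period at most
$\|k\|+\|l\|$, by comparison with the points $x+k_i$ for a fixed
$x\in O$. Its displacement over a period is $k+l$. So its rotation
vector $w\in AR$ satisfies
$$\langle w,\xi\rangle\ge\cos3\alpha\ge1-18\sin^2(\alpha/2)=1-72r^2.$$
Since $\xi$ is arbitrary and $AR$ is closed and convex, the theorem
follows.
\end{proof}

\section{The square}\label{sec_square}

Now the table is $S=[-1/2,1/2]^2$. The obstacle $O$ is again convex
with smooth boundary, and \emph{small} means that it lies within
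distance $r<\sqrt2/4$ of the center of $S$. A trajectory that hits a
corner reverses its direction. Repeated reflections in the sides of $S$
unfold the billiard to the plane, with one copy $O_k$ of $O$ in each
square $S+k$. Each $O_k$ lies within distance $r$ of $k$, and
$O_{k+p}=O_k+p$ for $p\in(2\Z)^2$. Types and admissibility refer to
this unfolding, and only translations by $(2\Z)^2$ are now allowed. The
phase space is again compact and connected, and the flow is continuous.

Fix an interior point $z$ of $O$. The displacement $d(T)$ is the
increment of $\varphi(x)=\arg(x-z)/(2\pi)$ along $T$ in $S$. As before,
it is additive, is bounded by a constant times $|T|$, and depends
continuously on the phase point. We will use that $\varphi$ changes by
less than $1/2$ along a segment, and by at most $1$ along a simple arc
of $\partial O$.

The proofs of Lemmas~\ref{angle}, \ref{exist} (with $p\in(2\Z)^2$)
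and~\ref{compact} apply word for word. So does the comparison of
lengths in Lemma~\ref{const}. It remains to compare displacements and
to construct blocks.

\begin{lemma}\label{wind}
In the square, Lemma~\ref{const} holds with $c=6$.
\end{lemma}

\begin{proof}
Let $x_i$ and $y_i$ be the vertices of two unfolded pieces of
admissible type $(k_0,\dots,k_n)$. Join $x_0$ to $y_0$ and $x_n$ to
$y_n$ by simple arcs of the boundaries of the obstacles. We get a
closed curve $\Gamma$. Let $z_k\in O_k$ be the copies of $z$. The
unfolded function $\varphi$ is a continuous map from the complement of
these points to $\R/\Z$, with degree $\pm1$ around each of them. Its
increment along $\Gamma$ is therefore $\sum_k\pm\ind(\Gamma,z_k)$,
where $\ind$ denotes the winding number. The two arcs contribute at
most $2$ to this increment, so it suffices to show that
$\sum_k|\ind(\Gamma,z_k)|\le4$.

Fix $k\ne k_0,k_n$. If $k_i=k$, the triangle $x_{i-1}x_ix_{i+1}$ lies
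on the outer side of the tangent to $O_k$ at $x_i$, so it misses $z_k$.
Hence we may delete the vertex $x_i$, and likewise $y_i$, without
changing $\ind(\Gamma,z_k)$. Do this for all such $i$; no two of them
are consecutive. Now corresponding sides of the two polygons lie in the
convex hull of the same two obstacles. This hull misses $O_k$, by (A2)
for the new sides and by (A1) for the old ones. The arcs lie in the
convex sets $O_{k_0}$ and $O_{k_n}$, which also miss $O_k$. So we can
straighten the arcs and slide each remaining $x_i$ to $y_i$ without
crossing $z_k$. Thus $\ind(\Gamma,z_k)=0$.

If $k=k_0$, first replace the part $x_1x_0y_0y_1$ of $\Gamma$ by the
segment $[x_1,y_1]$. The difference is a loop made of three segments
and one arc, so $\ind(\Gamma,z_k)$ changes by at most $2$. If $k=k_n$,
do the same at the other end. The previous argument then gives winding
number $0$. Thus each end contributes at most $2$ to the sum.
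\end{proof}

In the definition of a block we now also require that its first and
last terms lie in $(2\Z)^2$. Blocks can then be concatenated, and they
give periodic orbits in the square, as before.

\begin{lemma}\label{sqclose}
Lemma~\ref{close} holds in the square.
\end{lemma}

\begin{proof}
Let $f=\pm e_2$ have nonpositive scalar product with the last step of
the type of $T$. By Lemma~\ref{angle}, we may append any of the four
lists of steps
$$(f),\qquad(f,-f),\qquad(f,e_1,f),\qquad(f,e_1,f,-f).$$
Their sums represent all four classes modulo $(2\Z)^2$, so one of them
leads to a point of $(2\Z)^2$. Extend the type backwards in the same
way, with $e_1$ and $e_2$ interchanged. We get a block $B$. The piece
$P_B$ consists of a piece of the same type as $T$ and at most eight
segments corresponding to unit steps. Each of these has length less
than $2$. It folds to two segments in $S$, so along it $|d|<1$. Now use
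Lemma~\ref{wind}.
\end{proof}

\begin{theorem}\label{square}
Theorems~\ref{dense}, \ref{realize}, \ref{convex} and
Corollary~\ref{ergodic} hold in the square, with the time derivative of
$\varphi$ in place of the velocity. In particular, $AR$ is a closed
interval centered at $0$.
\end{theorem}

\begin{proof}
The proofs are those of Section~\ref{sec_rotset}, except that the first
paragraph of the proof of Theorem~\ref{convex} is not needed. Indeed, a
subset of $\R$ either has at most one point, and so is convex, or has a
convex hull with nonempty interior. The symmetry comes from time
reversal.
\end{proof}

The counterpart of Theorem~\ref{size} is \cite[Theorem~5.7]{BMS}. It
follows from Lemma~\ref{sqclose}, applied to the segment used there.

\begin{theorem}\label{sqsize}
Let $\eps>0$. If $r$ is small enough, then $AR$ contains every number
of absolute value at most $\sqrt2/4-\eps$.
\end{theorem}

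\begin{proof}
Fix a large $n$ and put $l=(2n+1,2n)$. The segment $[0,l]$ contains no
other lattice point. After folding, it hits the right, upper, left and
lower sides cyclically, $4n+1$ times in all, and it avoids the corners.
For small $r$ the same is true of the shortest segment $T$ from $O_0$
to $O_l$, and $T$ is a piece of admissible type. Moreover, $z$ lies
outside the triangles that $T$ cuts from the corners of $S$. So between
the first and the last hit we may replace $T$ by a path along
$\partial S$, and we get $d(T)\ge n-2$. Also $|T|\le2\sqrt2\,n+2$. By
Lemma~\ref{sqclose}, $AR$ contains a number not smaller than
$(n-2-C)/(2\sqrt2\,n+2+C)$. This ratio tends to $\sqrt2/4$, and
Theorem~\ref{square} finishes the proof.
\end{proof}

\section{The full rotation set}\label{sec_full}

The proof of connectedness in \cite{BMS} is already short, and we
include it for completeness.

\begin{theorem}\label{conn}
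On the torus and in the square, $R$ is connected.
\end{theorem}

\begin{proof}
Let $\psi(t,p)=d(T)/t$, where $T$ is the piece of length $t$ starting
at $p\in X$. The function $\psi$ is continuous and bounded. Hence the
closures of the sets $\psi([n,\infty)\times X)$, $n\ge1$, form a nested
sequence of compact connected sets. Their intersection is connected,
and it equals $R$.
\end{proof}

\begin{theorem}\label{whole}
In the square, every trajectory piece $T$ satisfies
\begin{equation}\label{speed}
|d(T)|\le\frac{\sqrt2}{4}\,|T|+\frac52,
\end{equation}
and $R=[-\sqrt2/4,\sqrt2/4]$.
\end{theorem}

\begin{proof}
Write $T$ as $(x(t),y(t))$ in $S$. Let $[a,b]$ be the projection of $O$
to the $x$-axis. Draw rays from $z$ through a leftmost and a rightmost
point of $O$. Outside the interior of $O$, the first ray lies in
$\{x\le a\}$ and the second in $\{x\ge b\}$. In each full turn $T$
meets both rays. So there are times $t_1<\dots<t_s$, with
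$s\ge2|d(T)|-2$, at which alternately $x\le a$ and $x\ge b$.

Suppose that $1<j<s$ and $x(t_j)\ge b$. Let $I_j$ be the maximal time
interval containing $t_j$ on which $x\ge b$. Then $x'>0$ just before
$I_j$ and $x'<0$ just after it, so some reflection during $I_j$
decreases $x'$. Reflections from the horizontal sides do not change
$x'$, and those from the rightmost points of $O$ do not decrease it.
Hence $T$ hits the right side of $S$ during $I_j$. In the same way, if
$x(t_j)\le a$, then $T$ hits the left side during the corresponding
interval $I_j$.

The intervals $I_2,\dots,I_{s-1}$ are disjoint and follow one another.
So $T$ crosses the square horizontally at least $s-3$ times, and
$\int|x'|\,dt\ge2|d(T)|-5$. The same argument applies to $y$.
Therefore
$$4|d(T)|-10\le\int\big(|x'|+|y'|\big)\,dt\le\sqrt2\,|T|.$$
This is \eqref{speed}, and it gives $R\subset[-\sqrt2/4,\sqrt2/4]$.

The closed polygon through the midpoints of the sides of $S$ is at
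distance $\sqrt2/4>r$ from the center, so it is a periodic orbit. It
makes one turn around $O$ in time $2\sqrt2$. Traversing it in both
directions, we see that $\pm\sqrt2/4\in R$. By Theorem~\ref{conn}, $R$
is the whole interval.
\end{proof}

\end{document}
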